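\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{frontmatter}
\title{The mean field heat flow on the square lattice and on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Yang (Calc. Var., 2021) proved that the heat flow for the mean field equation on a finite graph always converges. We determine what happens on the lattice $\Z^2$, for the mass preserving flow
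$$\p_te^u=\Delta u+\rho\frac{e^u}{\sum e^u}$$
with arbitrary initial data of finite mass. A solution exists if and only if $\rho\geq4\pi$, and it is unique and global. All solutions converge to solutions of the mean field equation if and only if $\rho\geq8\pi$. For $4\pi<\rho<8\pi$, a solution either converges, or spreads at an explicit exponential rate and converges after rescaling to the teardrop Ricci soliton. We also prove that on every graph of finite measure the flow is globally well posed, and that it converges when $\rho$ is below a threshold given by effective resistances. The proofs use a gradient flow structure in $H^{-1}$, a one-sided Lojasiewicz inequality at infinity, and a non-collapsing estimate.
\end{abstract}

\begin{keyword}
Heat flow on graph\sep mean field equation\sep Lojasiewicz-Simon inequality\sep Ricci soliton
\MSC[2020] 35R02\sep 35B40\sep 53E20
\end{keyword}
\end{frontmatter}

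\section{Introduction}
On a closed Riemann surface $(\Sigma,g)$, the mean field equation
$$-\Delta_gu+Q=\rho\frac{e^u}{\int_\Sigma e^udv_g},\qquad\int_\Sigma Qdv_g=\rho,$$
changes character at $\rho=8\pi$, where its energy ceases to be coercive. Cast\'eras \cite{Cas} introduced a heat flow for this equation, which converges for all data when $\rho<8\pi$. The case $\rho=8\pi$ was studied by Li-Zhu \cite{LZ} and Sun-Zhu \cite{SZ}. Lin-Yang \cite{LY} carried the flow over to finite graphs and found that it converges for every $\rho$ and all data. Their proof depends on the finiteness of the dimension.

Much less is known on infinite graphs. Ge-Jiang \cite{GJ} used flows on finite subgraphs to solve $\Delta u=g-he^u$ for certain $h\leq0$. Keller-Schwarz \cite{KS} treated the stationary equation on graphs where all functions of finite energy are bounded. Finite mass solutions of $\Delta u+e^u=0$ on $\Z^2$ were asked for by Ge-Hua-Jiang \cite{GHJ} and studied by Chen-Hua \cite{CH}. For porous medium type equations on graphs, see \cite{BHSW}. We know of no earlier result on the mean field flow with $\rho>0$ on an infinite graph.

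Let $G=(V,E)$ be a connected, locally finite graph with symmetric weights $w_{xy}>0$ and a positive measure $\mu$. We write
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\qquad \E(u,v)=\sum_{xy\in E}w_{xy}(u(y)-u(x))(v(y)-v(x)),$$
and $\|u\|=\E(u,u)^{1/2}$. The heat flow is
\be\label{flow}\p_te^u=\Delta u-Q+\rho\frac{e^u}{\int_Ve^ud\mu},\qquad u(\cdot,0)=u_0.\ee
On a finite graph, the condition $\int_VQd\mu=\rho$ says that the mass $\int_Ve^ud\mu$ is conserved. On $\Z^2$, with $w\equiv1$ and $\mu\equiv1$, we take $Q\equiv0$ and keep the conservation law, so that the source sits at infinity. Adding a constant to $u$ and rescaling time, we normalize the mass and arrive at
\be\label{lat}\p_te^u=\Delta u+\rho e^u,\qquad \sum_{\Z^2}e^{u(\cdot,t)}=1,\qquad u(\cdot,0)=u_0.\ee
A solution is only required to be $C^1$ in $t$ at each vertex. We say that it {\it spreads} if $\max_xu(x,t)\to-\infty$ as $t\to+\infty$.

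For $4\pi<\rho<8\pi$, let $\lambda>0$ be the unique root of
\be\label{lambda}\frac1{1-e^{-\lambda}}-\frac1\lambda=\frac{4\pi}\rho.\ee
Let $f_\rho$ be the radial probability density on $\R^2$ whose mass $M(r)$ in the disc of radius $r$ satisfies
\be\label{sol}rM'=Y(M):=\int_0^Me^{\lambda(s-M)}\Big(2-\frac{\rho s}{2\pi}\Big)ds,\qquad M(1)=\frac12.\ee
Equation (\ref{lambda}) means that $Y(1)=0$. The metric $f_\rho|dy|^2$ is the shrinking Ricci soliton on the sphere with one cone point of angle $\rho/2-2\pi$, the teardrop of Hamilton \cite{Ham}. We denote by $[y]$ a lattice point nearest to $y\in\R^2$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $u_0:\Z^2\to\R$ be any function with $\sum e^{u_0}=1$.\\
$(i)$ If $\rho<4\pi$, then (\ref{lat}) has no solution on any time interval. If $\rho\geq4\pi$, it has a unique solution, defined for all $t\geq0$.\\
$(ii)$ If $\rho\geq8\pi$, then $u(\cdot,t)$ converges uniformly on $\Z^2$, as $t\to+\infty$, to a solution of
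\be\label{mf}\Delta u_\infty+\rho e^{u_\infty}=0,\qquad\sum e^{u_\infty}=1.\ee
$(iii)$ If $4\pi\leq\rho<8\pi$, then $u$ either converges as in $(ii)$ or spreads. For each such $\rho$ some solutions spread, and there is $\rho_0>4\pi$ such that all solutions spread when $\rho<\rho_0$.\\
$(iv)$ If $4\pi<\rho<8\pi$ and $u$ spreads, then there are $\xi(t)\in\R^2$ and $R(t)>0$ such that, as $t\to+\infty$,
$$R(t)^2e^{u([\xi(t)+R(t)y],t)}\to f_\rho(y)\quad\text{in }L^1(\R^2),\qquad\frac{R'(t)}{R(t)}\to2\pi\lambda.$$
\end{theorem}

\begin{corollary}
The flow (\ref{lat}) exists and converges for all initial data if and only if $\rho\geq8\pi$.
\end{corollary}

Thus the number $8\pi$, which is invisible on finite graphs, reappears on the lattice, and convergence holds on the side opposite to that for closed surfaces. We do not determine the best $\rho_0$, nor the spreading profile at $\rho=4\pi$. Part $(iii)$ implies that (\ref{mf}) has no solution for $\rho$ near $4\pi$. These values must therefore be removed from the range $(4\pi,\infty)$ stated in (\cite{CH}, Theorem 1.2), a result we do not use.

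Next consider an arbitrary graph with $\mu(V)<\infty$. Fix $o\in V$, let $\D=\{f:\|f\|<\infty\}$, and let $W$ be the Hilbert space $\{f\in\D:f(o)=0\}$. A summable $\nu:V\to\R$ has {\it finite energy} if $\sum|\nu f|\leq C\|f\|$ on $W$. Its potential $\G\nu\in W$ is then defined by $\E(\G\nu,f)=\sum\nu f$ for $f\in W$. Let $\mathcal P$ be the set of probability measures of finite energy, and put $\Ent(m|\nu)=\sum m\log(m/\nu)$.

We call $u$ an {\it energy solution} of (\ref{flow}) if $m=\mu e^u\in\mathcal P$, $u(\cdot,t)\in\D$ for $t>0$, the curve $P=\G m$ in $W$ is continuous for $t\geq0$ and locally Lipschitz for $t>0$, and for almost every $t$
\be\label{weak}\E(P',f)=-\E(u,f)-\int_VQfd\mu+\rho\int_Ve^ufd\mu,\quad\forall f\in W.\ee
This is (\ref{flow}) with the Neumann condition at infinity. Let $\mathcal R(A)=\sup\{\inf_Af^2:f\in W,\ \|f\|\leq1\}$ be the effective resistance between $o$ and a nonempty set $A$, and define
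$$\rho_*=\liminf_{\mu(A)\to0}\frac{2\log(1/\mu(A))}{\mathcal R(A)}\in[0,+\infty].$$
For small discs on a surface this quotient tends to $8\pi$. On finite graphs and on the graphs of \cite{KS} we have $\rho_*=+\infty$.

\begin{theorem}\label{thm2}
Suppose that $\mu(V)<\infty$, that $\mu Q$ has finite energy, $\int_VQd\mu=\rho$, and that $m_0=\mu e^{u_0}\in\mathcal P$ satisfies $\Ent(m_0|\mu)<\infty$.\\
$(i)$ There is a unique energy solution. It is defined for all $t\geq0$ and solves (\ref{flow}) pointwise.\\
$(ii)$ If $\rho<\rho_*$, then $\|u(\cdot,t)-u_\infty\|\to0$ and $e^{u(\cdot,t)}\to e^{u_\infty}$ in $L^1(\mu)$, where $\Delta u_\infty-Q+\rho e^{u_\infty}=0$.\\
$(iii)$ Assertion $(ii)$ becomes false if $\rho_*$ is replaced by $c\rho_*$, for any constant $c>1$.
\end{theorem}

A change of variables turns (\ref{lat}) into $v_s=\Delta\log v$ with mass loss $\rho$ per unit time. On $\R^2$, the minimal loss $4\pi$ is known from \cite{DP,VER}. Self-similar asymptotics were obtained by Hsu \cite{Hsu1,Hsu2} for radial solutions, and by Phong-Song-Sturm-Wang \cite{PSSW} for the conical Ricci flow. Radial symmetry, dilations and Perelman's entropy are all unavailable on $\Z^2$, and two new arguments take their place. At $\rho=8\pi$, we show that the lattice lowers the energy of a bubble of width $R$ by an amount of order $R^{-2}$. This yields a one-sided Lojasiewicz inequality at infinity, which forbids spreading. For $\rho<8\pi$, we exclude collapse by following two quantiles of the distance between random points.

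Several ideas come from elsewhere: the $H^{-1}$ gradient flow from Brezis \cite{Br}, the duality (\ref{dual}) from \cite{CL,Dol}, the scaling argument for (\ref{AB}) from B\'enilan-Crandall \cite{BC}, and the balancing of bubbles from Hersch \cite{Her}. The functional $\mathcal H$ in Section 5 is a discrete form of the $H$-functional of the K\"ahler-Ricci flow \cite{He}. We shall also use the following form of Simon's inequality (\cite{Sim}; \cite{FM}, Theorem 1).

\begin{lemma}\label{LS}
Let $J$ be analytic on a Hilbert space, $\nabla J(f_\infty)=0$, and let the Hessian at $f_\infty$ be Fredholm of index zero. Then there are $C>0$ and $0<\theta\leq1/2$ such that $|J(f)-J(f_\infty)|^{1-\theta}\leq C\|\nabla J(f)\|$ near $f_\infty$.
\end{lemma}

Section 2 treats graphs of finite measure. Section 3 contains the existence theory on $\Z^2$ and the basic estimates. Convergence for $\rho\geq8\pi$ is proved in Section 4, and the case $\rho<8\pi$ occupies Section 5. The letters $c,C$ denote positive constants that may vary, and subsequences are not relabelled.

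\section{The heat flow on a graph of finite measure}
In this section $\mu(V)<\infty$ and $h=\G(\mu Q)$. We often use the Gibbs inequality for a probability measure $m$,
\be\label{gibbs}\sum mf\leq\Ent(m|\nu)+\log\sum\nu e^f.\ee
It gives $m(A)\log(1/\mu(A))\leq\Ent(m|\mu)+\log(1+\mu(V))$, so families of bounded entropy are precompact in $\ell^1$. Since $m(x)=\E(\G m,1_x)+1_x(o)$, the map $\G$ is injective on $\mathcal P$. Define $\Phi(\G m)=\Ent(m|\mu)$ for $m\in\mathcal P$, put $\Phi=+\infty$ elsewhere on $W$, and let
$$F(P)=\Phi(P)-\frac\rho2\|P\|^2+\E(h,P).$$
We also write $F(m)$ for $F(\G m)$.

\begin{lemma}\label{sub}
$\Phi$ is convex and lower semicontinuous. The set $\p\Phi(\G m)$ is nonempty if and only if $m=\mu e^u$ with $u\in\D$, and then it equals $\{u-u(o)\}$.
\end{lemma}
\begin{proof}
Convexity is clear. Let $\G m_n\to P$ with bounded entropies. We may assume $m_n\to m$ in $\ell^1$. By Fatou's lemma, $\sum m|f|\leq\|P\|\|f\|$ on $W$ and $\Ent(m|\mu)\leq\liminf\Ent(m_n|\mu)$. Moreover $\sum mf=\E(P,f)$ for bounded $f\in W$, hence for all $f\in W$ by truncation. Thus $P=\G m$.

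If $g\in\p\Phi(\G m)$, then $m$ minimizes $m'\mapsto\Ent(m'|\mu)-\sum m'g$ on $\mathcal P$. Moving mass between two vertices shows that $m>0$ and that $\log(m/\mu)-g$ is constant. The converse follows from (\ref{gibbs}).
\end{proof}

\noindent{\it Completion of the proof of $(i)$ of Theorem \ref{thm2}}. By Lemma \ref{sub}, (\ref{weak}) is the inclusion $-P'\in\p F(P)$, namely
\be\label{grad}P'=-\vp,\qquad\vp=u-u(o)+h-\rho P.\ee
The functional $F+\frac\rho2\|\cdot\|^2$ is convex and lower semicontinuous. The Brezis-K\=omura theorem (\cite{Br}, Chapter III; \cite{AGS}, Theorems 2.4.15 and 4.0.4) therefore gives a unique global solution with the required regularity. It also asserts that $\p F(P(t))\neq\emptyset$ for all $t>0$, that $e^{-\rho t}\|\vp(t)\|$ is nonincreasing, and that $F(t)=F(P(t))$ is locally absolutely continuous with $F'=-\|\vp\|^2$. Each $m(x,\cdot)$ is continuous and positive, so testing with $1_x-1_x(o)$ gives (\ref{flow}) pointwise. $\hfill\Box$\\

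For later use we note the consequence
\be\label{slope}\|\vp(t)\|^2\leq e^{2|\rho|}\big(F(t-1)-F(t)\big).\ee
We say that an energy solution {\it converges} if $P(t)$ converges in $W$ and $\|\vp(t)\|\to0$. In that case the entropy is bounded, so $m(t)$ converges in $\ell^1$, and $u-u(o)$ converges in $W$ by (\ref{grad}). All conclusions of Theorem \ref{thm2} $(ii)$ follow.

\begin{lemma}\label{trud}
If $0<\beta<\rho_*$, then $\int_Ve^{\beta f^2/2}d\mu\leq C$ for $f\in W$, $\|f\|\leq1$. Moreover $\Phi(P)\geq\frac\beta2\|P\|^2-C$, and the sublevel sets of $\Phi$ are compact in $W$.
\end{lemma}
\begin{proof}
Take $\beta<\beta'<\rho_*$. Functions in the unit ball of $W$ are uniformly bounded on each finite set. Hence $A=\{|f|\geq s\}$ has uniformly small measure for large $s$. Since $\mathcal R(A)\geq s^2$, we get $\mu(A)\leq e^{-\beta's^2/2}$, which proves the first assertion. It follows that $Z(f)=\int_Ve^fd\mu$ is weakly sequentially continuous on $W$, and that $\log Z(f)\leq\|f\|^2/(2\beta)+C$. Taking $f=\beta P$ in (\ref{gibbs}) gives the second assertion. Finally, if $\Phi(P_n)\leq C$ and $P_n\rightharpoonup P$, then for every $L>0$
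$$L\,\E(P_n,P_n-P)\leq C+\log Z(L(P_n-P))\to C+\log\mu(V).$$
Thus $P_n\to P$ strongly.
\end{proof}

The next criterion is stated for a sequence of solutions, so that it applies to the translates of one solution.

\begin{proposition}\label{crit}
Let $\rho>0$ and $\rho_*>0$. Let $m_n(t)$ be energy solutions such that $F(t)=F(m_n(t))$ is independent of $n$. If $\Ent(m_n(t_n)|\mu)$ is bounded for some $t_n\to+\infty$, then one of these solutions converges.
\end{proposition}
\begin{proof}
By Lemma \ref{trud}, $\int_V|f|^kd\mu\leq(C\sqrt k\|f\|)^k$, and $W$ embeds compactly in every $L^k(\mu)$. Hence
$$J(f)=\frac12\|f\|^2+\E(h,f)-\rho\log Z(f)$$
is analytic on $W$, and its Hessian is a compact perturbation of the identity. Along a solution put $f=u-u(o)$. Then $\nabla J(f)=\vp$ and $\Phi(P)=\E(P,f)-\log Z(f)$. Expanding $\|\vp\|^2$, we obtain
\be\label{dual}\rho F(P)+\frac12\|\vp\|^2=J(f)+\frac12\|h\|^2.\ee

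We may assume $P_n(t_n)\to P_\infty$. Then $F(t)$ decreases to a finite limit $F_\infty$, and (\ref{slope}) gives $\|\vp_n(t)\|\to0$ as $t\to+\infty$, uniformly in $n$. So $f_n(t_n)\to f_\infty=\rho P_\infty-h$, $\nabla J(f_\infty)=0$ and $\rho F_\infty=J(f_\infty)+\frac12\|h\|^2$. By Lemma \ref{LS} and (\ref{dual}), there is $\sigma>0$ such that, for large $n$ and $t\geq t_n$,
$$(F(t)-F_\infty)^{1-\theta}\leq C\|\vp_n(t)\|\quad\text{whenever }\|P_n(t)-P_\infty\|<\sigma.$$
In this ball we have $\|P_n'\|\leq-C\frac d{dt}(F-F_\infty)^\theta$. Choose $n$ with $\|P_n(t_n)-P_\infty\|+C(F(t_n)-F_\infty)^\theta<\sigma$. Then after time $t_n$ the curve $P_n$ stays in the ball and has finite length.
\end{proof}

\noindent{\it Completion of the proof of $(ii)$ of Theorem \ref{thm2}}. If $\rho<0$, then $\|\vp\|$ decays exponentially. If $0\leq\rho<\rho_*$, Lemma \ref{trud} shows that $P$, $\Phi(P)$ and $F$ are bounded along the flow. For $\rho>0$ we apply Proposition \ref{crit}. For $\rho=0$ we have $\vp\to0$ by (\ref{slope}), so $P=\nabla\log Z(\vp-h)$ converges. $\hfill\Box$

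\section{Long time existence on the lattice}
From now on $G=\Z^2$, $o=0$, $\Delta$ is the unweighted Laplacian and $m=e^u$. We recall some facts from \cite{LL}, Chapters 4 and 6. With $T=[-\pi,\pi]^2$ and $\omega(\theta)=4-2\cos\theta_1-2\cos\theta_2$, the potential kernel
\be\label{a}a(x)=\frac1{4\pi^2}\int_T\frac{1-\cos(x\cdot\theta)}{\omega(\theta)}d\theta=\frac1{2\pi}\log|x|+c_0+O(|x|^{-2})\ee
satisfies $\Delta a=1_0$. Thus $\sum e^{-\beta a}<\infty$ exactly when $\beta>4\pi$. We have
\be\label{green}0\leq\G1_y(x)=a(x)+a(y)-a(x-y)\leq2\min\{a(x),a(y)\},\ee
and in particular $f(x)^2\leq2a(x)\|f\|^2$ on $W$. By recurrence there are finitely supported $\eta_j$ with $0\leq\eta_j\leq1$, $\eta_j\to1$ pointwise and $\|\eta_j\|\to0$.

\begin{lemma}\label{rep}
For $K\in\ell^1$ put $N[K](x)=\sum_y(a(y)-a(x-y))K(y)$. Then $|N[K]|\leq\|K\|_1a$, and $N[K]=-(\sum K+o(1))a$ at infinity, uniformly for $K$ in compact subsets of $\ell^1$. If $U$ is bounded above and $-\Delta U=K\in\ell^1$, then $U=U(0)+N[K]$.
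\end{lemma}
\begin{proof}
The first two assertions follow from (\ref{a}), (\ref{green}) and dominated convergence. The function $U-N[K]$ is harmonic and at most $C\log(2+|x|)$. It is constant by the gradient estimate for positive harmonic functions on large discs.
\end{proof}

For $\rho>4\pi$, the function $u+\rho a$ solves (\ref{flow}) with $\mu=e^{-\rho a}$ and $\mu Q=\rho1_0$. Here $h=0$, and the associated probability measure is $m=e^u$. Since $\mathcal R(A)\leq2\min_Aa$ and $\mu(A)\leq Ce^{-c\min_Aa}$, we have $\rho_*>0$. Any probability measure with $\sum am<\infty$ has finite energy and entropy, and (\ref{green}) gives
\be\label{F}F(m)=S(m)+\frac\rho2I(m),\qquad\|\G m\|^2=2\sum am-I(m),\qquad\vp=u+\rho\,a*m+{\rm const},\ee
where $S(m)=\sum m\log m$ and $I(m)=\sum_{x,y}a(x-y)m(x)m(y)$. For such $m$,
\be\label{HLS}S(m)+4\pi I(m)\geq-C,\qquad S(m)+\beta\sum am\geq-C_\beta\quad(\beta>4\pi).\ee
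The second inequality is (\ref{gibbs}). The first follows by applying to $f=m([\cdot])$ the logarithmic Hardy-Littlewood-Sobolev inequality $\int f\log f+2\iint\log|y-y'|f(y)f(y')\geq-C$ of \cite{CL}.

We shall use the variables $s=\int_0^te^{-\rho\tau}d\tau$ and $v=e^{-\rho t}m$, in which (\ref{lat}) becomes
\be\label{v}v_s=\Delta\log v,\qquad\sum v(\cdot,s)=1-\rho s.\ee
By Scheff\'e's lemma, $v$ is continuous with values in $\ell^1$.

\begin{lemma}\label{uniq}
If (\ref{lat}) has a solution on some time interval, then $\rho\geq4\pi$ and the solution is unique.
\end{lemma}
\begin{proof}
The function $U=\int_0^s\log v$ is bounded above, and $-\Delta U=v(0)-v(s)$ has total mass $\rho s$. By Lemma \ref{rep},
\be\label{U}U/s=-(\rho+o(1))a\quad\text{as }|x|\to\infty.\ee
Jensen's inequality gives $\sum e^{U/s}<\infty$, so $\rho\geq4\pi$.

For two solutions on $[0,s_0]$, Lemma \ref{rep} shows that $z=U-\tilde U$ is $o(a)$, uniformly in $s$. Also $z(\cdot,0)=0$ and $bz_s=\Delta z$, where $b>0$ is the logarithmic mean of $v$ and $\tilde v$. Take $L>1/\min_sb(0,s)$ and $\epsilon>0$. If $z-\epsilon(a+Ls)$ were positive somewhere, it would attain a positive maximum at some $(x,s)$ with $s>0$. There $\epsilon Lb\leq bz_s=\Delta z\leq\epsilon1_0(x)$, which is impossible. Hence $z\leq0$, and $z\equiv0$ by symmetry.
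\end{proof}

\begin{proposition}\label{exist}
If $\rho\geq4\pi$, then (\ref{lat}) has a global solution. For $t>0$, the function $K=-\Delta u$ is summable and
\be\label{AB}K\geq-\frac{\rho}{e^{\rho t}-1}\,m,\qquad\sum K\leq\rho.\ee
If $\rho>4\pi$, then $\sum am(t)<\infty$ for $t>0$, and the solution is an energy solution from any positive time on.
\end{proposition}
\begin{proof}
{\bf Step 1}. {\it Let $v,\tilde v$ be positive solutions of $v_s=\Delta\log v$, continuous in $\ell^1$, and $z=\log v-\log\tilde v$. If $\|z^+\|$ is locally bounded for $s>0$, then $\sum(v-\tilde v)^+$ is nonincreasing.}

Indeed $\p_s(v-\tilde v)^+\leq\Delta z^+$ for almost every $s$, so $\frac d{ds}\sum\eta_j(v-\tilde v)^+\leq\|\eta_j\|\|z^+\|$. Let $j\to\infty$.

{\bf Step 2}. {\it If $\rho>4\pi$ and $\sum am_0<\infty$, there is a global solution satisfying (\ref{AB}).}

Theorem \ref{thm2} $(i)$ gives a solution, and $\|\log v+\rho a\|$ is locally bounded for $s>0$ by (\ref{grad}). Comparing $v(s)$ with $Lv(s/L)$, $L>1$, by Step 1, we find that $v/s$ is nonincreasing. Hence $K=-v_s\geq-v/s$, which is the first part of (\ref{AB}). Since $\sum K\eta_j=\E(u+\rho a,\eta_j)+\rho\eta_j(0)\to\rho$, Fatou's lemma gives the rest.

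Step 1 also shows that the $\ell^1$ distance between two such solutions $v$ does not increase. It shows as well that $v$ is nonincreasing in $\rho$: for $\rho>\tilde\rho$ we have $z\leq C+C\sqrt a-(\rho-\tilde\rho)a$, so $z^+$ has finite support, locally uniformly in $s>0$.

{\bf Step 3}. {\it The general case.}

For $\rho>4\pi$, approximate $m_0$ in $\ell^1$ by positive data as in Step 2. For $\rho=4\pi$, take in addition the monotone limit $\rho_n\downarrow4\pi$. In both cases $v_n\to v$ in $\ell^1$, locally uniformly in $s\in[0,1/\rho)$, and $\sum v=1-\rho s$. By (\ref{AB}) and Lemma \ref{rep},
$$|\log v_n(x,s)-\log v_n(y,s)|\leq(C+2/s)\,a(x-y).$$
So $v>0$, and $v$ solves (\ref{v}). The bounds (\ref{AB}) persist by Fatou's lemma. Since $v/s$ is nonincreasing, $\log v\leq U/s+1$. For $\rho>4\pi$, (\ref{U}) now gives $\sum am(t)<\infty$, and the last assertion follows from Lemma \ref{uniq}.
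\end{proof}

\noindent{\it Completion of the proof of $(i)$ of Theorem \ref{thm1}}. Combine Lemma \ref{uniq} and Proposition \ref{exist}. $\hfill\Box$

\begin{proposition}\label{unif}
Let $\rho>4\pi$. If $\sum_xa(x-z_n)m(x,t_n)$ is bounded for some $z_n\in\Z^2$ and $t_n\to+\infty$, then $u(\cdot,t)$ converges uniformly to a solution of (\ref{mf}), and $F(t)\geq F(e^{u_\infty})$ for all $t>0$.
\end{proposition}
\begin{proof}
By (\ref{F}), $F$ is invariant under translations, and $\Ent(m|\mu)\leq\rho\sum am$. So Proposition \ref{crit} applies to the translates of $m$. It shows that $m(t)\to m_\infty=e^{u_\infty}$ in $\ell^1$, with $u_\infty$ as in (\ref{mf}). The inequality for $F$ follows from lower semicontinuity.

Fix $\tau>0$ and put $\bar u(t)=\tau^{-1}\int_t^{t+\tau}u$. By (\ref{AB}), $u_t\leq2\rho$ for large $t$, so
\be\label{avg}\bar u(t)-\rho\tau\leq u(t)\leq\bar u(t-\tau)+\rho\tau.\ee
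By the equation, $K_1=-\Delta(\bar u-u_\infty)$ has total mass zero and tends to $0$ in $\ell^1$. Lemma \ref{rep} and (\ref{avg}) give $m(t)\leq Ce^{-\beta a}$ for some $\beta>4\pi$ and all large $t$. By dominated convergence $\sum a|m(t)-m_\infty|\to0$, and hence $\sum a|K_1|\to0$. Since $\sum K_1=0$, (\ref{green}) yields $|N[K_1]|\leq2\sum a|K_1|$. Thus $\bar u\to u_\infty$ uniformly, and we let $\tau\to0$ in (\ref{avg}).
\end{proof}

We close this section with two tools for the blow-up analysis. Call a sequence of probability measures $m_n=e^{u_n}$ {\it admissible} if $K_n=-\Delta u_n\in\ell^1$, $\sum K_n^-\to0$ and $\limsup\sum K_n\leq\rho$. By (\ref{AB}), translates of $m(t_n)$ with $t_n\to+\infty$ are admissible.

\begin{lemma}\label{core}
If $(m_n)$ is admissible and $m_n(0)\geq c$, then along a subsequence $K_n\to K\geq0$ pointwise, with $4\pi<\sum K\leq\rho$.
\end{lemma}
\begin{proof}
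Only the lower bound needs proof. Since $a(y)-a(x-y)\to0$ as $y\to\infty$, we have $u_n-u_n(0)\to N[K]\geq-(\sum K)a$ pointwise. Fatou's lemma gives $\sum e^{-(\sum K)a}\leq1/c$.
\end{proof}

Let $D(x,r)$ be the closed disc with centre $x$ and radius $r$. For $r\geq1$ put
$$k_r(x,y)=\frac1{2\pi}\log(r+|y|)+c_0-a(x-y)=\frac1{2\pi}\log\frac{r+|y|}{1+|x-y|}+O(1).$$
The function $N_r[K](x)=\sum_yk_r(x,y)K(y)$ differs from $N[K]$ by a constant. For $|x|\leq Lr$ we have
\be\label{kernel}-C_L\leq k_r(x,y)\leq C_L+\frac1{2\pi}\log^+\frac r{1+|x-y|}.\ee
For a finite measure $\nu$ on $\R^2$, let $\mathcal L[\nu](y)=\frac1{2\pi}\int\log\frac{1+|y'|}{|y-y'|}d\nu(y')$. Part $(ii)$ below is the estimate of Brezis-Merle \cite{BM}.

\begin{lemma}\label{BM}
Let $\|K\|_1\leq C_0$ and $A\subset\Z^2\cap D(0,Lr)$. The following hold with constants independent of $r$, $K$ and $A$.\\
$(i)$ $\sum_A|N_r[K]|^j\leq C_jr^2$ for every $j\geq1$.\\
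$(ii)$ If $p\geq1$, $p\sigma<4\pi$ and $K^+(D(x,r/8))\leq\sigma$ for all $x\in A$, then $\sum_Ae^{pN_r[K]}\leq Cr^2$.\\
$(iii)$ If $r_n\to\infty$, $\|K_n\|_1\leq C_0$ and $\sum_yK_n(y)\delta_{y/r_n}\to\nu$ vaguely, then $N_{r_n}[K_n]([r_n\cdot])\to\mathcal L[\nu]$ in $L^1_{\rm loc}$.
\end{lemma}
\begin{proof}
Part $(i)$ follows from (\ref{kernel}) and Minkowski's inequality. For $(ii)$, cover $A$ by boundedly many discs $D(x_i,r/16)$ with $x_i\in A$. On each of them, (\ref{kernel}) and Jensen's inequality bound $e^{pN_r[K](x)}$ by an average over $y\in D(x_i,r/8)$ of $C(1+r/(1+|x-y|))^{p\sigma/2\pi}$. The exponent is less than $2$, so the sum over $x$ is at most $Cr^2$.

For $(iii)$, cut off the rescaled kernels continuously near $\{|y-y'|\leq\delta\}$. By (\ref{kernel}), the error in $L^1_{\rm loc}$ is uniformly small with $\delta$. For bounded $y$, the remaining kernels converge uniformly to a continuous kernel that vanishes as $y'\to\infty$.
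\end{proof}

\section{Convergence of the heat flow}
We now prove $(ii)$ of Theorem \ref{thm1}. Most of the work concerns $\rho=8\pi$. Put
$$B_{R,\xi}(y)=\frac{R^2}{\pi(R^2+|y-\xi|^2)^2},\qquad b_{R,\xi}=\frac{B_{R,\xi}|_{\Z^2}}{\sum_{\Z^2}B_{R,\xi}}.$$
By Chen-Li \cite{ChL}, every solution of $-\Delta w=e^w$ on $\R^2$ with $\int e^w<\infty$ has the form $e^w=8\pi B_{R,\xi}$. Let $X_{R,\xi}(y)=X((y-\xi)/R)$, where $X(y)=(2y,|y|^2-1)/(1+|y|^2)$. This conformal map sends $B_{R,\xi}dy$ to the normalized area of $\mathbb S^2$.

Cutting each unit square along a diagonal, we extend $g:\Z^2\to\R$ to a piecewise linear function $\hat g$. Then $\int|\nabla\hat g|^2=\|g\|^2$.

\begin{lemma}\label{bubble}
Let $\rho_n\to\rho\in[4\pi,8\pi]$. Let $m_n=e^{u_n}$ be probability measures with $\sum am_n<\infty$, $\max m_n\to0$ and $\|u_n+\rho_na*m_n\|\to0$. Then $\rho=8\pi$, and along a subsequence $\|m_n-b_{R_n,\xi_n}\|_1\to0$ for some $\xi_n$ and $R_n\to\infty$.
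\end{lemma}
\begin{proof}
Let $r_n$ be the least integer such that some $D(z,2r_n)$, $z\in\Z^2$, has mass greater than $1/8$, and translate so that $z=0$. Then $r_n\to\infty$, and discs of radius $r_n$ centred on the lattice have mass at most $1/8$. Write
$$f_n(y)=r_n^2m_n([r_ny])=\exp\big(c_n+\vp_n([r_ny])+N_{r_n}[\rho_nm_n]([r_ny])\big),$$
where $\|\vp_n\|\to0$ and $\hat\vp_n(r_n\cdot)$ has mean zero on the unit disc. We have $|\vp_n([\cdot])-\hat\vp_n|\leq2\|\vp_n\|$. So Trudinger's inequality gives $e^{\vp_n([r_n\cdot])}\to1$ in every $L^j_{\rm loc}$.

By (\ref{kernel}) and Lemma \ref{BM} with $p=3$ and $\sigma=\pi$, the last term in the exponent is locally bounded below, and its exponential is bounded in $L^3_{\rm loc}$. Along a subsequence this term tends in $L^1_{\rm loc}$ to some $\mathcal L[\nu]$. Since $1/8\leq\int_{|y|\leq3}f_n\leq1$, the numbers $c_n$ are bounded. Hence $f_n\to f=Ce^{\mathcal L[\nu]}$ in $L^2_{\rm loc}$, and $\nu=\rho f\,dy$. Thus $-\Delta\log f=\rho f$ and $\int f\leq1$. The theorem of Chen-Li forces $\rho=8\pi$ and $f=B_{R,\xi}$. By Scheff\'e's lemma, $f_n\to f$ in $L^1(\R^2)$.
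\end{proof}

\begin{lemma}\label{sample}
Let $\rho=8\pi$. There is a constant $F_*$ such that, for large $R$ and all $\xi$, the following hold with $b=b_{R,\xi}$ and $X=X_{R,\xi}$.\\
$(i)$ $|\sum bX|\leq CR^{-4}$ and $cR^{-2}\leq F_*-F(b)\leq CR^{-2}$.\\
$(ii)$ If $\|g\|\leq1$, there is $g_1=g-{\rm const}-\ell\cdot X$, with $\ell\in\R^3$ and $|\ell|\leq C$, such that
$$\sum bg_1=0,\qquad\sum bg_1^2\leq\frac1{24\pi}+\frac CR,\qquad\sum be^{g_1^2}\leq C.$$
$(iii)$ The function $\psi=\log b+8\pi a*b$ satisfies $\|\psi\|\leq CR^{-2}$.
\end{lemma}
\begin{proof}
We may assume $|\xi|\leq1$. Write $B=B_{R,\xi}$.

$(i)$ By Poisson summation, the sums of $B$, $BX$ and $B\log(R^2B)$ over $\Z^2$ equal their integrals up to $O(R^{-4})$. This gives the first bound, and $S(b)={\rm const}-2\log R+O(R^{-4})$.

Let $\beta$ be the Fourier transform of $B_{1,0}$. It is real and $C^1$, $\beta(0)=1$, and $\beta$ and $\nabla\beta$ decay faster than any power. By Poisson summation again, $\sum_xb(x)e^{-ix\cdot\theta}-e^{-i\xi\cdot\theta}\beta(R\theta)$ is $O(R^{-4})$ in $C^1(T)$. It vanishes at $\theta=0$, so it is $O(|\theta|R^{-4})$. Now write $1/\omega=|\theta|^{-2}+\gamma$. Since $|\theta|^2-\omega$ is comparable to $|\theta|^4$ on $T$, we have $c\leq\gamma\leq C$. By (\ref{a}),
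\begin{align*}
4\pi^2I(b)&=\int_T\big(1-\beta(R\theta)^2\big)\big(|\theta|^{-2}+\gamma\big)d\theta+O(R^{-4})\\
&=2\pi\log R+{\rm const}-\int_T\beta(R\theta)^2\gamma\,d\theta+O(R^{-4}).
\end{align*}
The last integral is comparable to $R^{-2}$, and the logarithms cancel in $F=S+4\pi I$.

$(ii)$ Regard $\hat g$ as an element of $H^1(\mathbb S^2)$ by means of $X$, and subtract its projection on the spherical harmonics of degree at most one. The remainder $g_2$ has Dirichlet integral at most $1$, and $\int g_2B=0$. The next eigenvalue of $\mathbb S^2$ is $6$, so $\int g_2^2B\leq1/(24\pi)$. Moser's inequality \cite{Mos} gives $\int e^{4\pi g_2^2}B\leq C$.

On the unit square centred at $x$ we have $B=(1+O(1/R))b(x)$. The oscillation $\delta(x)$ of $g_2$ on that square satisfies $\delta\leq C$ and $\sum b\delta^2\leq CR^{-2}$, because $b\leq CR^{-2}$ and $|\nabla X|\leq C/R$. So $g_1=g_2-\sum bg_2$ has the required properties.

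$(iii)$ The fourth derivatives of $\log B$ are $O(R^{-2}B)$. Hence $K_1=-\Delta\log b-8\pi b$ satisfies $|K_1|\leq CR^{-2}b$. Since $\log b\sim-8\pi a$ at infinity, Lemma \ref{rep} gives $\sum K_1=0$ and $\psi=\G K_1+{\rm const}$. By $(ii)$, $|\sum K_1g|\leq CR^{-2}$ whenever $\|g\|\leq1$.
\end{proof}

The sign of $F_*-F(b)$ leads to a one-sided Lojasiewicz inequality at infinity.

\begin{proposition}\label{one}
Let $\rho=8\pi$. There is an absolute constant $C_1$ with the following property. If $m_n$ are positive probability measures with $\sum am_n<\infty$, $\max m_n\to0$ and $\|\vp_n\|\to0$, then $F(m_n)\to F_*$, and
$$F(m_n)-F_*\leq C_1\|\vp_n\|^2\quad\text{for all large }n.$$
\end{proposition}
\begin{proof}
It suffices to find, in any subsequence, a further subsequence with these properties. Take $R_n,\xi_n$ from Lemma \ref{bubble}. The maps $(L,\eta)\mapsto\sum m_nX_{LR_n,\xi_n+R_n\eta}$ converge locally uniformly to $\int X_{L,\eta}B_{1,0}$. This limit vanishes at $(1,0)$. By parity, at that point the derivative in $\eta_i$ has only an $i$-th component and the derivative in $L$ has only a third component, and these components are negative. By Brouwer's theorem we may adjust $R_n,\xi_n$ so that
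$$\sum m_nX_{R_n,\xi_n}=0,\qquad\|m_n-b_{R_n,\xi_n}\|_1\to0.$$

Drop the index $n$ and put $d=\|\G(m-b)\|$. If $d=0$, Lemma \ref{sample} $(i)$ applies directly. Otherwise apply Lemma \ref{sample} $(ii)$ to $g=\G(m-b)/d$, to obtain
\be\label{d}d=\sum(m-b)g=\sum(m-b)g_1+O(R^{-4}).\ee
Since $\log(m/b)=\vp-\psi+8\pi\G(m-b)+{\rm const}$, we have
\be\label{up}\Ent(m|b)\leq\sum(m-b)\log\frac mb\leq8\pi d^2+d\big(\|\vp\|+CR^{-2}\big).\ee
By (\ref{gibbs}), $\sum mg_1^2\leq\Ent(m|b)+C$. Hence (\ref{d}), (\ref{up}) and the Cauchy-Schwarz inequality give $d\leq C\|m-b\|_1^{1/2}(1+d)+o(1)$. Therefore $d\to0$.

For $|\tau|\leq1$ we have $\log\sum be^{\tau g_1}\leq\frac{\tau^2}2\sum bg_1^2+C|\tau|^3$. Taking $f=24\pi dg_1$ in (\ref{gibbs}), we get
$$\Ent(m|b)\geq(12\pi-o(1))d^2-CdR^{-4}.$$
Together with (\ref{up}), this yields $d\leq C(\|\vp\|+R^{-2})$. Finally,
$$F(m)-F(b)=\Ent(m|b)+\sum(m-b)\psi-4\pi d^2=O\big(\|\vp\|^2+R^{-4}\big).$$
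By Lemma \ref{sample} $(i)$, the term $R^{-4}$ is absorbed by $F_*-F(b)$, and $F(b)\to F_*$.
\end{proof}

\noindent{\it Completion of the proof of $(ii)$ of Theorem \ref{thm1}}. Let $\rho>8\pi$. By (\ref{F}) and (\ref{HLS}), $I(m(t))$ is bounded for $t\geq1$. Since $\min_z\sum_xa(x-z)m(x)\leq I(m)$, Proposition \ref{unif} applies.

Let $\rho=8\pi$. Then $F$ is bounded below, so $\|\vp(t)\|\to0$ by (\ref{slope}). Suppose that $u$ spreads. By Proposition \ref{one}, $F(t)$ decreases to $F_*$, and $F-F_*\leq-C_1F'$ for large $t$. So $F-F_*$ and $\|\vp\|$ decay exponentially, and the solution converges. Then $m(t)$ converges in $\ell^1$, which contradicts spreading.

Hence there are translates $m_n$ of $m(t_n)$, $t_n\to+\infty$, with $m_n(0)\geq c$. We have $K_n-8\pi m_n=-\Delta\vp_n\to0$ pointwise. By Lemma \ref{core}, there are a finite set $A$ and $\beta>4\pi$ such that $8\pi m_n(A)\geq\beta$ for large $n$. Counting only pairs with exactly one point in $A$, we find $4\pi I(m_n)\geq\beta\sum am_n-C$. Since $F(m_n)\leq C$, the second inequality in (\ref{HLS}), with an exponent in $(4\pi,\beta)$, shows that $\sum am_n$ is bounded. Proposition \ref{unif} finishes the proof. $\hfill\Box$

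\section{Convergence to the soliton}
In this section $4\pi<\rho<8\pi$, unless stated otherwise. Put $\chi_r(x)=e^{-|x|^2/r^2}$ and
$$\Theta(m,r)=\sum(\chi_r*m)\,m,\qquad\dot\Theta(m,r)=2\sum(\chi_r*m)(\rho m-K).$$
As a function of $r>0$, $\Theta$ increases from $\sum m^2$ to $1$ with positive derivative. Along the flow, for $t\geq1$, the function $m_t=\rho m-K$ is pointwise continuous and bounded in $\ell^1$. So $\Theta$ is $C^1$ in $(t,r)$, and $\p_t\Theta=\dot\Theta$.

\begin{lemma}\label{alt}
Let $(m_n)$ be admissible. After translations and along a subsequence, one of the following holds.\\
$(a)$ There are $R_n\geq1$, $p>1$ and $\delta>0$ such that $f_n=R_n^2m_n([R_n\cdot])$ satisfies $\int f_n^p+\int|y|^\delta f_n\leq C$.\\
$(b)$ $\max m_n\to0$. Moreover, whenever $\Theta(m_n,r_n)\to q^2$ with $0<q<1$, we have $\Theta(m_n,Lr_n)\to q^2$ for all $L>0$, and $\dot\Theta(m_n,r_n)\to2q(\rho q-4\pi)$.
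\end{lemma}
\begin{proof}
{\bf Step 1}. {\it The masses of dyadic annuli are comparable to an almost log-concave sequence.}

Fix $\sigma\in(\rho/2,4\pi)$. By Lemma \ref{rep}, $\sum K_n\geq4\pi$. Let $\ell_n\geq1$ be the least integer such that $K_n^+(D(z,\ell_n))>\sigma$ for some $z\in\Z^2$, and translate so that $z=0$. We now omit the index $n$. For large $n$, sets disjoint from $D(0,\ell)$ have $K^+$-mass at most $\sigma$. If $\ell\geq2$, so do all discs of radius $\ell/2$ centred on the lattice.

Let $s_j=2^{j+2}\ell$, $\Omega_0=D(0,s_0)$ and $\Omega_j=D(0,s_j)\setminus D(0,s_{j-1})$. Define $A(r)$ by $m=r^{-2}A(r)e^{N_r[K]}$, and put $A_j=A(s_j)$. Lemma \ref{BM} and Jensen's inequality give
\be\label{Aj}m(\Omega_j)\geq cA_j,\qquad\sum_{\Omega_j}m^p\leq Cs_j^{2-2p}A_j^p\quad(1\leq p<4\pi/\sigma).\ee
When $\ell=1$ and $j=0$, one uses (\ref{kernel}) directly. In particular $\sum_jA_j\leq C$. Differentiating the definition of $A$, we get
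\be\label{kappa}\frac{d\log A}{d\log r}=2-\frac{\kappa(r)}{2\pi},\qquad\kappa(r)=\sum_y\frac{r}{r+|y|}K(y).\ee
The function $\kappa$ is bounded, and it is nondecreasing up to a uniform error $o(1)$. So $D_j=\log(A_{j+1}/A_j)$ satisfies $D_k\leq D_j+o(1)$ for $k>j$.

{\bf Step 2}. {\it If $\max_jA_j\geq c$, then $(a)$ holds.}

Let the maximum be attained at $j_n$. Since $\sum A_j\leq C$, there is a fixed $J$ such that any $J$ consecutive indices include one with $A_j\leq A_{j_n}/2$. Hence $D_j\leq-(\log2)/J$ for some $j_n\leq j<j_n+J$. Likewise, if $j_n\geq J$, then $D_j\geq(\log2)/J$ for some $j_n-J\leq j<j_n$. By Step 1, $A_j\leq C2^{-|j-j_n|/(2J)}$ for all $j$. Summing (\ref{Aj}) gives $(a)$ with $R_n=s_{j_n}$, provided $p-1$ and $\delta$ are small.

{\bf Step 3}. {\it If $\max_jA_j\to0$, then $(b)$ holds.}

Any set meeting boundedly many $\Omega_j$ now has mass $o(1)$. In particular $\max m\to0$. Let $\Theta(m,r)\to q^2\in(0,1)$. Then $r/\ell\to\infty$, since otherwise $\chi_r*m\to0$ uniformly along a subsequence. For fixed $\eta,L>0$, the part of any disc of radius $Lr$ outside $D(0,\eta r)$ has mass $o(1)$, uniformly in the centre. With $M=m(D(0,r))$, it follows that
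$$\chi_{Lr}*m=M\chi_{Lr}+o(1)\ \text{ uniformly},\qquad\sum\chi_{Lr}m=M+o(1).$$
Thus $\Theta(m,Lr)=M^2+o(1)$, $M\to q$, and $\dot\Theta(m,r)=2q(\rho q-\sum\chi_rK)+o(1)$.

We claim that $\kappa(Lr)\to4\pi$. If $\kappa(Lr)\geq4\pi+c$ along a subsequence, then by (\ref{kappa}) the $A_j$ decay geometrically for $s_j\geq Lr$. So $1-M\leq C\max A_j\to0$, which is impossible. In the same way, $\kappa(Lr)\leq4\pi-c$ would give $M\to0$. This proves the claim.

Now $\kappa(2r)-\kappa(r)\to0$, so each annulus $\{\eta r\leq|y|\leq r/\eta\}$ has $|K|$-mass $o(1)$. Outside this annulus, $\chi_r(y)-r/(r+|y|)$ is small with $\eta$. Hence $\sum\chi_rK\to4\pi$.
\end{proof}

In case $(a)$, if $\max m_n\geq c$, then the $L^p$ bound shows that $R_n$ is bounded, and so is $\sum am_n$.\\

\noindent{\it Completion of the proof of $(iii)$ of Theorem \ref{thm1}}. If $\rho=4\pi$, every solution spreads by Lemma \ref{core}. If $4\pi<\rho<8\pi$ and $u$ does not spread, then Lemma \ref{alt} and the remark above verify the hypothesis of Proposition \ref{unif}.

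By Lemma \ref{bubble}, solutions of (\ref{mf}) with $4\pi<\rho\leq\rho_1<8\pi$ satisfy $\max m\geq c(\rho_1)$. Lemma \ref{core} then excludes a sequence of such solutions with $\rho_n\downarrow4\pi$, which gives $\rho_0$. For fixed $\rho$, Lemma \ref{alt} and (\ref{HLS}) show that $F\geq-C$ on the set of solutions of (\ref{mf}). On the other hand, the proof of Lemma \ref{sample} gives $F(b_{R,0})=(\rho/4\pi-2)\log R+O(1)\to-\infty$. By Proposition \ref{unif}, the solution starting at $b_{R,0}$ spreads when $R$ is large. $\hfill\Box$\\

\noindent{\it Completion of the proof of $(iii)$ of Theorem \ref{thm2}}. Take $\Z^2$ with $\mu=e^{-\rho a}$, and let $0<\beta<2\rho-8\pi$. A convex combination of the two inequalities (\ref{HLS}) gives
$$\Ent(m|\mu)-\frac\beta2\|\G m\|^2=S(m)+\frac\beta2I(m)+(\rho-\beta)\sum am\geq-C.$$
With $m=\mu1_A/\mu(A)$ we get $\log(1/\mu(A))\geq\frac\beta2\mathcal R(A)-C$. Thus $\rho_*\geq2\rho-8\pi$. Given $c>1$, we therefore have $\rho<c\rho_*$ for $\rho$ close to $8\pi$. But the energy solution starting at $b_{R,0}$ spreads for large $R$. $\hfill\Box$\\

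From now on $u$ is a spreading solution. Fix $0<q_1<4\pi/\rho<q_2<1$. For large $t$, define $C^1$ functions $R_1<R_2$ by $\Theta(m(t),R_i(t))=q_i^2$. The next result says that the flow does not collapse.

\begin{proposition}\label{noncol}
Every sequence $t_n\to+\infty$ has a subsequence along which translates of $m(t_n)$ satisfy $(a)$ of Lemma \ref{alt}, with $R_n=R_1(t_n)\to\infty$.
\end{proposition}
\begin{proof}
In case $(a)$, spreading implies $R_n\to\infty$, and both $R_i(t_n)$ are comparable to $R_n$. Suppose that $R_2/R_1$ is unbounded. Then there are $t_n\to+\infty$ at which this ratio tends to infinity and has nonnegative derivative. Along a subsequence $(b)$ must hold. Since $\rho q_1<4\pi<\rho q_2$, it gives $R_1'(t_n)>0>R_2'(t_n)$ for large $n$, a contradiction. Hence $R_2\leq LR_1$ for some $L$. Then $\Theta(m(t),LR_1(t))\geq q_2^2$, which rules out $(b)$ for every sequence of times.
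\end{proof}

Let $m_n$ be such translates, and $f_n=R_n^2m_n([R_n\cdot])$. We have $\log f_n=c_n+N_{R_n}[K_n]([R_n\cdot])$, where $c_n$ is bounded by $(a)$ and Lemma \ref{BM} $(i)$. By $(a)$ and Lemma \ref{BM} $(iii)$, a subsequence converges in $L^1(\R^2)$ and almost everywhere to a probability density
\be\label{prof}f=Ce^{\mathcal L[\nu]}\in L^p,\qquad\nu\geq0,\quad\nu(\R^2)\leq\rho.\ee
We call $f$ a {\it limit profile}. Writing $\langle y\rangle=1+|y|$, we have $f\geq c\langle y\rangle^{-\rho/2\pi}$.

Let $\tilde m$ and $\tilde f$ be the probability densities proportional to $e^{-\rho a*m}$ and $e^{\mathcal L[\rho f]}$. We fix the constant in (\ref{F}) by $\vp=\log(m/\tilde m)$, and define
$$\mathcal H(m)=\Ent(\tilde m|m)=-\sum\tilde m\vp\geq0,\qquad\Xi(m)=4\|e^{-\vp/2}\|^2-\rho\Var_{\tilde m}\vp.$$
For a limit profile, define $\vp=\log(f/\tilde f)$, $\mathcal H(f)$ and $\Xi(f)$ in the same way, with integrals over $\R^2$.

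\begin{lemma}\label{H}
$(i)$ Along the flow, $\mathcal H$ is locally Lipschitz for $t>0$, and $\mathcal H'\leq-\Xi$.\\
$(ii)$ If $f$ is the limit profile of $(m_n)$, then $\mathcal H(m_n)\to\mathcal H(f)$ and $\liminf\Xi(m_n)\geq\Xi(f)$. Moreover $\tilde f$ is comparable to $\langle y\rangle^{-\rho/2\pi}$, and the mean of $|\vp|$ over $D(0,r)$ is $O(\log r)$ as $r\to\infty$.
\end{lemma}
\begin{proof}
$(i)$ We have $\tilde m=\mu e^{\rho P}/Z(\rho P)$. By (\ref{grad}), $\tilde m_t=-\rho(\vp-\sum\tilde m\vp)\tilde m$. By Lemma \ref{trud}, $\sum\tilde m\vp^2$ is locally bounded in $t$. Also $\tilde mu_t=e^{-\vp}\Delta\vp$, and by (\ref{AB}) its positive part has a locally bounded sum.

The function $g=\min\{e^{-\vp},L\}\in\D$ is bounded, and $\Delta\vp=m_t\in\ell^1$. Testing with $g\eta_j$ therefore gives $\sum g\Delta\vp=-\E(g,\vp)\geq0$. Let $L\to\infty$. By monotone convergence, $\sum\tilde m|u_t|$ is locally bounded and $\sum\tilde mu_t=-\E(e^{-\vp},\vp)$. We may thus differentiate term by term:
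$$\mathcal H'=\sum\tilde m_t(1-\vp)-\sum\tilde mu_t=\rho\Var_{\tilde m}\vp+\E(e^{-\vp},\vp).$$
It remains to use $(e^\alpha-e^\beta)(\alpha-\beta)\geq4(e^{\alpha/2}-e^{\beta/2})^2$.

$(ii)$ For $R\geq1$ we have
$$-C\leq2\pi k_R([Ry],[Ry'])+\log\langle y\rangle\leq C+2\log\langle y'\rangle+\log^+\frac1{|y-y'|}.$$
By $(a)$, the functions $\tilde f_n=R_n^2\tilde m_n([R_n\cdot])$ are therefore uniformly comparable to $\langle y\rangle^{-\rho/2\pi}$. By Lemma \ref{BM} $(iii)$, they tend to $\tilde f$ in $L^1$. By Lemma \ref{BM} $(i)$ and (\ref{kappa}), the mean of $|\log f_n|^3$ over $D(0,r)$ is at most $C\log^3r$ for $r\geq2$. This proves the last assertion, and it shows that $\sum\tilde m_n|\vp_n|^3\leq C$. So $\mathcal H$ and the variance converge.

Suppose finally that $\zeta_n=e^{-\vp_n/2}$ has bounded energy along a subsequence. Then $\hat\zeta_n(R_n\cdot)-\zeta_n([R_n\cdot])$ is $O(1/R_n)$ in $L^2$. Hence $\hat\zeta_n(R_n\cdot)\to e^{-\vp/2}$ locally in measure, and so weakly in $H^1_{\rm loc}$. The Dirichlet integral is lower semicontinuous under this convergence.
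\end{proof}

The functional $\mathcal H$ need not be monotone on the lattice. The following rigidity statement, based on H\"ormander's weighted identity \cite{Hor}, makes up for this.

\begin{proposition}\label{rigid}
If a limit profile $f$ satisfies $\Xi(f)\leq0$, then $f(y)=L^{-2}f_\rho((y-\xi)/L)$ for some $L>0$ and $\xi\in\R^2$, and $\nabla\vp=-2\pi\lambda(y-\xi)f$.
\end{proposition}
\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $\Psi=-\log\tilde f$, so that $\Delta\Psi=\rho f$. By (\ref{prof}), $\Psi\in W^{1,q}_{\rm loc}$ for some $q>2$. The function $\vp$ is locally bounded below and lies in $W^{1,r}_{\rm loc}$ for all $r<2$. Put $\bar\vp=\int\vp\tilde f$.

{\bf Step 1}. {\it There is an entire function $\alpha\in L^2(f\tilde f)$ such that}
\be\label{alpha}\bar\p\vp=\frac\rho4\alpha f,\qquad\vp-\bar\vp=-\alpha'+\alpha\,\p\Psi.\ee

Let $\mathcal T\alpha=-\p\alpha+\alpha\,\p\Psi$ be the formal adjoint of $\bar\p$ in $L^2(\tilde f)$. For $\alpha\in C_c^\infty$, integration by parts, after mollifying $\Psi$, gives
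\be\label{BK}\int|\mathcal T\alpha|^2\tilde f=\int|\bar\p\alpha|^2\tilde f+\frac\rho4\int|\alpha|^2f\tilde f.\ee
If $g\in L^2(\tilde f)$ is orthogonal to $\mathcal T(C_c^\infty)$, then by density it is orthogonal to $\mathcal T(e^\Psi C_c^\infty)$, so $g$ is entire. Since $\tilde f$ is comparable to $\langle y\rangle^{-\rho/2\pi}$ and $\rho<8\pi$, $g$ is constant. Hence $\vp-\bar\vp=\lim\mathcal T\alpha_j$ in $L^2(\tilde f)$ for some $\alpha_j\in C_c^\infty$.

By (\ref{BK}), $\alpha_j\to\alpha$ in $L^2(f\tilde f)$, thus in $L^2_{\rm loc}$, and $\bar\p\alpha_j\to\bar\p\alpha$ in $L^2(\tilde f)$. So $\mathcal T\alpha=\vp-\bar\vp$, and (\ref{BK}) holds for $\alpha$, with left side $\Var_{\tilde f}\vp$. By hypothesis, $\int|\bar\p\vp|^2\tilde f/f=\int|\nabla e^{-\vp/2}|^2$ is finite. Integrating by parts against $\alpha_j$ and passing to the limit, we get $\Var_{\tilde f}\vp=\int\bar\p\vp\,\bar\alpha\tilde f$. Expanding the square, we conclude that
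$$\int\Big|\bar\p\vp-\frac\rho4\alpha f\Big|^2\frac{\tilde f}f+\frac\rho4\int|\bar\p\alpha|^2\tilde f=\frac14\Xi(f)\leq0.$$
This proves (\ref{alpha}).

{\bf Step 2}. {\it We have $\alpha=A(z-\xi)$ with $A$ real, and $f$ is radial about $\xi$.}

Since $f\tilde f\geq c\langle y\rangle^{-8}$, $\alpha$ is a polynomial. If $\alpha=0$, then $-\Delta\log f=\rho f$ with $\int f=1$, which contradicts the theorem of Chen-Li. Let $Az^k$ be the leading term of $\alpha$. As $r\to\infty$, $r(\p\Psi)(rz)\to\rho/(4\pi z)$ in $L^1_{\rm loc}$. So (\ref{alpha}) gives
$$r^{1-k}(\vp(rz)-\bar\vp)\to A\Big(\frac\rho{4\pi}-k\Big)z^{k-1}\quad\text{in }L^1_{\rm loc}.$$
For $k\geq2$ the limit is nonzero, contrary to the logarithmic growth of $\vp$. Thus $k\leq1$.

The imaginary part of the second equation in (\ref{alpha}) says that ${\rm div}(\tilde f\,i\alpha)=0$, where $i\alpha$ is regarded as a real vector field. So the flow of $\dot z=i\alpha(z)$ preserves the probability measure $\tilde fdy$. This excludes translations and all expanding or contracting flows. The flow is therefore a rotation about some point $\xi$, and $A$ is real. Then $\tilde f$ and $f=\Delta\Psi/\rho$ are radial about $\xi$.

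{\bf Step 3}. {\it Identification of $f$.}

Put $\lambda'=-\rho A/4\pi$, so that $\nabla\vp=-2\pi\lambda'(y-\xi)f$. Let $M(r)$ be the mass of $D(\xi,r)$. Then $f'/f+\rho M/(2\pi r)=-2\pi\lambda'rf$. Hence $Y=rM'=2\pi r^2f$, as a function of $M\in(0,1)$, solves
$$\frac{dY}{dM}=2-\frac{\rho M}{2\pi}-\lambda'Y.$$
Since $\int dM/Y=\int dr/r$ diverges at both ends, $Y(0)=Y(1)=0$. So the probability density proportional to $e^{\lambda's}$ on $[0,1]$ has mean $4\pi/\rho$. This mean is strictly increasing in $\lambda'$, and it equals the left side of (\ref{lambda}). Thus $\lambda'=\lambda$, and $M$ solves the differential equation in (\ref{sol}).
\end{proof}

\noindent{\it Completion of the proof of $(iv)$ of Theorem \ref{thm1}}. Let $d(t)$ be the distance in $L^1(\R^2)$ from $m([\cdot],t)$ to the family of all $L^{-2}f_\rho((\cdot-\xi)/L)$. This family is closed in $L^1$, and $\mathcal H$ is constant on it. By (\ref{AB}), $d$ is Lipschitz for $t\geq1$. Propositions \ref{noncol} and \ref{rigid} and Lemma \ref{H} have two consequences:
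\begin{itemize}
\item[(1)] For each $\delta>0$ there is $c_\delta>0$ such that $\mathcal H'\leq-c_\delta$ at almost all large times with $d(t)\geq\delta$.
\item[(2)] If $t_n\to+\infty$ and $d(t_n)\to0$, then $\mathcal H(m(t_n))\to\mathcal H(f_\rho)$.
\end{itemize}
Since $\mathcal H\geq0$, (1) gives $\liminf d=0$. Suppose that $\limsup d>2\delta>0$. For each large $n$ there are then arbitrarily late intervals on which $d\geq1/n$, with equality at both ends, and on which $d$ reaches $2\delta$. By (1) and the Lipschitz bound, $\mathcal H$ decreases on such an interval by a positive amount independent of $n$. This contradicts (2). Hence $d(t)\to0$, and every limit profile belongs to the family.

Define $r_*$ by $\int(\chi_{r_*}*f_\rho)f_\rho=q_1^2$, and put $R(t)=R_1(t)/r_*$. Every limit profile satisfies $\int(\chi_1*f)f=q_1^2$, so it has $L=1/r_*$. This proves the convergence in $(iv)$ for suitable $\xi(t)$.

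Finally, $R'/R=-\dot\Theta/(r\p_r\Theta)$ at $r=R_1(t)$. Consider a sequence of times with limit profile $f$. By (\ref{sol}), $\rho f-\nu=\Delta\vp=-2\pi\lambda\,{\rm div}((y-\xi)f)$. Therefore
$$\dot\Theta\to2\int(\chi_1*f)\Delta\vp=2\pi\lambda\iint(y-y')\cdot\nabla\chi_1(y-y')f(y)f(y')dydy',$$
while $-r\p_r\Theta$ tends to the same double integral, which is negative. Thus $R'/R\to2\pi\lambda$, and Theorem \ref{thm1} is proved. $\hfill\Box$

\end{document}
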